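\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{mainproposition}[maintheorem]{Proposition}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}

\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cP{{\mathcal P}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\cZ{{\mathcal Z}}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\image}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}

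\begin{document}
\title[The Iwasawa modules of a fixed elliptic curve]{The Iwasawa modules of a fixed elliptic curve over a global function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an elliptic curve over a global function field of odd characteristic $p$, and a countably based pro-$p$ group $G$. Under three hypotheses on the curve, we classify its dual Selmer groups over the $G$-extensions that are unramified outside a given non-anomalous good ordinary place and do not increase the Selmer corank. The only constraints are self-duality and the Selmer group over the ground field. We also prove a random matrix law for abelian $p$-extensions, and obtain $\Z_p$-extensions with prescribed characteristic ideals and with arbitrarily large $\mu$-invariants.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a global function field of odd characteristic $p$ and let $A/K$ be an elliptic curve. For a Galois extension $L/K$ with pro-$p$ group $G$, the Pontryagin dual $X_L$ of $\Sel_{p^\infty}(A/L)$ is a module over $\Lambda_G:=\Z_p[[G]]$. We ask which modules arise when $A$ and $K$ are fixed and only $L$ varies.

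\subsection{The main results}\label{su:main}
Let $A^{(p)}$ be the Frobenius twist of $A$ and let $C$ be the kernel of the Frobenius $A\to A^{(p)}$. Let $\Sel(C/K)$ be the kernel of $\coh^1(K,C)\to\prod_v\coh^1(K_v,A)$. Except in Proposition \ref{p:hyp}, we assume:
\begin{enumerate}
\item[(i)] the $j$-invariant of $A$ is not a $p$th power in $K$;
\item[(ii)] no Tamagawa number of $A/K$ is divisible by $p$;
\item[(iii)] $\Sel(C/K)=0$.
\end{enumerate}
A good ordinary place is \emph{anomalous} if the reduction of $A$ has a rational point of order $p$. Under (i) and (iii) there are infinitely many non-anomalous good ordinary places (see \S\ref{su:ext}).

For a matrix $H$ over $\Lambda_G$, let $H^*$ be obtained by transposing and applying $\tau\mapsto\tau^{-1}$, $\tau\in G$. Call $H$ \emph{skew-Hermitian} if $H^*=-H$. We say that a compact $\Lambda_G$-module $Z$ has \emph{stable rank} if its coinvariants under all open normal subgroups of $G$ have the same $\Z_p$-rank. For the modules $X_L$ in the next theorem, this means that the Selmer corank does not grow in the finite layers of $L/K$.

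\begin{maintheorem}\label{t:real}
Let $\Sigma$ be a non-empty finite set of non-anomalous good ordinary places, $G$ a countably based pro-$p$ group, and $Z$ a compact $\Lambda_G$-module of stable rank. The following are equivalent.
\begin{enumerate}
\item[(a)] $Z\simeq X_L$ for a $G$-extension $L/K$ unramified outside $\Sigma$.
\item[(b)] $Z$ is the cokernel of a skew-Hermitian matrix over $\Lambda_G$, and $Z_G\simeq X_K$.
\end{enumerate}
If they hold, $L/K$ can be chosen totally ramified at any given place of $\Sigma$.
\end{maintheorem}

The group $G$ may be finite, or $\Z_p^d$, or a non-commutative pro-$p$ Lie group. The implication (a)$\Rightarrow$(b) does not need stable rank. It is the analogue of a theorem of Mazur and Rubin \cite{MR} on $\Z_p^d$-extensions of number fields. The main point here is the converse. In other words, a skew-Hermitian presentation and the value $X_K$ at the bottom are all that can be asserted about these modules in general. We do not treat modules that are not of stable rank, since our approximation method cannot force the Selmer corank to grow.

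The matrix is also as random as it can be. Let $\varepsilon:\Lambda_G\to\Z_p$ be the augmentation.

\begin{maintheorem}\label{t:law}
Let $\Sigma$ be as in Theorem \ref{t:real} and let $G$ be a finite abelian $p$-group. Let $H_0$ be an alternating matrix over $\Z_p$ of size $\dim\Sel_p(A/K)$ with cokernel $X_K$. Choose $F/K$ uniformly among the $G$-extensions of conductor at most $B\sum_{v\in\Sigma}v$. For each $N$, as $B\to\infty$, the distribution of the $\Lambda_G$-module $X_F/p^N$ tends to that of $(\coker H)/p^N$, where $H$ is Haar-random among the skew-Hermitian matrices with $\varepsilon(H)=H_0$.
\end{maintheorem}

For example, suppose $\Sel_p(A/K)$ has order $p$ and $2i+1<p^k$. Then $\dim\Sel_p(A/F)=2i+1$ for a limiting proportion $(1-p^{-1})p^{-i}$ of the cyclic extensions of degree $p^k$. Related random matrix models are proposed in \cite{EJV,PR}. For Selmer ranks in cyclic extensions of number fields of prime degree, see \cite{KP}.

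Next, let $\Gamma\simeq\Z_p$ have topological generator $\gamma$, and put $s:=\gamma-\gamma^{-1}$. Then $\Lambda_\Gamma=\Z_p[[s]]$ and $s^*=-s$.

\begin{maintheorem}\label{t:zp}
Let $f\in\Lambda_\Gamma$ vanish at no non-trivial character of finite order.
\begin{enumerate}
\item[(a)] Suppose $\Sel_p(A/K)$ has order $p$ and $f^*=-f$. For every non-anomalous good ordinary place $v$, there is a $\Z_p$-extension $L/K$, ramified only at $v$, with $X_L\simeq\Lambda_\Gamma/(f)$.
\item[(b)] Suppose $\Sel_p(A^{(p)}/K)\ne0$ and $f(0)\ne0$. There is a $\Z_p$-extension $L/K$, unramified outside two good ordinary places, such that $X_L$ is torsion and $f$ divides its characteristic ideal. Among such extensions, every curve isogenous to $A$ has unbounded $\mu$-invariant.
\item[(c)] In \textup{(b)}, suppose also that $\Sel_p(A/K)=0$ and that the image of the Galois group in $\mathrm{Aut}\,A(\bar K)[p^\infty]=\Z_p^\times$ contains $1+p\Z_p$. If $f^*=f$ and $\ord_pf(0)$ is even, the characteristic ideal can be made equal to $(f)$.
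\end{enumerate}
\end{maintheorem}

Taking $f=p^\mu s^\lambda$ in (a), one curve and one ramified place give every pair of Iwasawa invariants $(\mu,\lambda)$ with $\lambda$ odd. The condition $f^*=\pm f$ reflects the algebraic functional equation of \cite{LLTT}.

The $\mu$-invariant of the constant $\Z_p$-extension is studied in \cite{OT,LLSTT}. For ramified $\Z_p^d$-extensions, Tan \cite{Tan} bounds, and often determines, the number of elementary $\mu$-invariants of $A^{(p)}$. Theorem \ref{t:zp}(b) shows that their size has no bound in terms of $A/K$. For semi-stable $A$, the $p$-adic $L$-function has the same $\mu$-invariant as $X_L$ \cite{Tan26}, so the analytic $\mu$-invariant is unbounded too. The earlier constructions of large invariants and of prescribed modules in \cite{GV} and \cite{Oz} vary the curve or the ground field. Over a fixed number field, \cite{Kl} proves local boundedness results.

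The local computations of \cite{Tan} show that our hypotheses are often automatic. Let $g_K$ be the genus of $K$ and $\Delta$ the minimal discriminant divisor of $A$.

\begin{mainproposition}\label{p:hyp}
Let $A/K$ be semi-stable and non-isotrivial. If $(p-12)\deg\Delta>24(g_K-1)$, then \textup{(iii)} holds. If $p\ge17$, then $\Sel_p(A^{(p)}/K)\ne0$.
\end{mainproposition}

Thus for $p\geq17$, Theorems \ref{t:real}, \ref{t:law} and \ref{t:zp}(b) apply to every non-constant elliptic curve over $\F_q(t)$ for which $\Delta$ is reduced.

\subsection{Notation}
Cohomology is flat cohomology, $F^s$ is a separable closure of $F$, and $^\vee$ is the Pontryagin dual. Left and right actions of a group are interchanged by inversion. For an $n\times n$ matrix $H$ over $R$, we put $\coker H=R^n/HR^n$. We write $\Herm_n$ and $\Skew_n$ for the Hermitian and the skew-Hermitian matrices.

The connected-\'etale sequence of $A_{p^N}$ is
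$$0\longrightarrow C_N\longrightarrow A_{p^N}\longrightarrow E_N\longrightarrow0,$$
where $E_N$ is the kernel of the Verschiebung $\mathsf V^N:A^{(p^N)}\to A$. The Weil pairing makes $C_N$ and $E_N$ Cartier dual. We have $C=C_1$, and we put $E:=E_1$. Let $\alpha$ be the $\F_p^\times$-valued character giving the Galois action on $E$. Write $\wp(a)=a^p-a$.

For a finite $p$-group $G$, the ring $(\Z/p^N)[G]$ is local and self-injective. Over it, flat, free and injective modules are the same, and Nakayama's lemma holds for all modules.

\subsection{The proofs}
Let $\Pi$ be the Galois group of the maximal pro-$p$ extension of $K$ unramified outside $\Sigma$. In \S\ref{su:matrix} we construct one skew-Hermitian matrix $M$ over $\Lambda_\Pi$ that presents all the dual Selmer groups. The idea of such a matrix is from \cite{MR}. We construct it by intersecting maximal isotropic subgroups as in \cite{PR}, and we treat an anomalous place with extended Selmer groups as in \cite{Nek}.

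The arithmetic input is Proposition \ref{p:height}. It says that, in every layer totally ramified at a chosen place, the mod $p$ height pairings attached to Artin--Schreier characters give \emph{all} symmetric forms on the $p$-Selmer group. The proof uses a description of $\coh^1(F,A_p)$ by differentials (\S\ref{su:diff}), which is a form of the $p$-descent of Voloch \cite{Vo} and Ulmer \cite{Ul}.

It follows that the first derivative of $M$ can be taken surjective at every such layer (\S\ref{su:der}). Weyl differencing then gives equidistribution to every $p$-adic precision (\S\ref{su:equi}). In \S\ref{su:real} we build $L$ layer by layer, removing the error at each step by a change of basis. Theorem \ref{t:zp} and Proposition \ref{p:hyp} are proved in \S\ref{su:last}.

\section{Local fields}

\subsection{Descent by differentials}\label{su:diff}
In this subsection $F$ is a finite separable extension of $K$ or of some $K_v$. We have
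\begin{equation}\label{e:notors}
A_p(F^s)=0.
\end{equation}
Otherwise $A$ would have an \'etale isogeny of degree $p$ over $F^s$. Its dual would be a Frobenius, so $j$ would be a $p$th power in $F^s$. This contradicts (i), because $F^s/K$ is separable.

Fix a generator of $E(K^s)$. Over $F^s$ it identifies $E$ with $\Z/p$ and $C$ with $\mu_p$. By \eqref{e:notors} there is an exact sequence
\begin{equation}\label{e:sep}
0\longrightarrow\F_p\longrightarrow\coh^1(F^s,C)\longrightarrow\coh^1(F^s,A_p)\longrightarrow0.
\end{equation}
The map $u\mapsto du/u$ identifies the middle term with the differentials of $F^s$ fixed by the Cartier operator. Let $\kappa\ne0$ be the image of $1\in\F_p$. An element $\sigma\in\Gal(F^s/F)$ acts on the middle term by $\xi\mapsto\alpha(\sigma)^{-1}\sigma(\xi)$, so $\sigma(\kappa)=\alpha(\sigma)^2\kappa$. If we write $\xi=a\kappa$ with $a\in F^s$, the action becomes
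$$\sigma\star a:=\alpha(\sigma)\,\sigma(a).$$
Let $\cV(F)\subset F^s$ be the set of $\star$-invariants. For $a,b\in\cV(F)$, the differential $ab\kappa$ is defined over $F$.

\begin{lemma}\label{l:diff}
There are natural identifications
\begin{align*}
\coh^1(F,C)&=\{a\in\cV(F)\mid\wp(a)\kappa\in dF^s\},\\
\coh^1(F,A_p)&=\{f\in\cV(F)\mid f\kappa\in dF^s\},\\
\coh^1(F,E)&=\cV(F)/\wp\cV(F).
\end{align*}
The map from the first group to the second is $\wp$. The map from the second to the third is, up to sign, the projection.
\end{lemma}
\begin{proof}
Let $\mathrm{Car}$ be the Cartier operator. Since it fixes $\kappa$, we have $\mathrm{Car}(\wp(a)\kappa)=a\kappa-\mathrm{Car}(a\kappa)$. So $a\kappa$ is logarithmic if and only if $\wp(a)\kappa$ is exact. Hence \eqref{e:sep} is the part of the Artin--Schreier sequence of $F^s$ lying over $\{f\mid f\kappa\in dF^s\}$.

Neither $C$ nor $A_p$ has a non-zero point over $F^s$, so their $\coh^1$ over $F$ is obtained by taking invariants. The third identification is Artin--Schreier theory. Finally, the fibre of \eqref{e:sep} over the class of an $A_p$-torsor is the set of $F^s$-points of the induced $E$-torsor. This gives the last assertion.
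\end{proof}

If $F$ is local, Schmid's formula \cite[XIV, \S5]{Se} expresses the duality between $\coh^1(F,E)$ and $\coh^1(F,C)$ as
\begin{equation}\label{e:schmid}
\langle f,b\rangle=\pm\Tr\Res(fb\kappa),\qquad f\in\cV(F).
\end{equation}
Here $\Tr$ is the trace to $\F_p$, and the sign does not depend on $F$. The formula reduces to the case $\alpha=1$ by passing to $F(E)$, which multiplies both sides by a degree prime to $p$.

\subsection{Local conditions}
Now let $F$ be local, with residue field $\F$. Local duality is a perfect symmetric pairing on the locally compact group $\coh^1(F,A_{p^N})$ \cite[III.6.10]{Mil}. Let $\cK$ and $\cG$ be the images in this group of $A(F)$ and of $\coh^1(F,C_N)$. Each is its own annihilator. For $\cK$ this follows from \cite[III.7.8]{Mil}. For $\cG$ it holds because $\cG$ is the kernel of the map to $\coh^1(F,E_N)$.

The image of $\cK$ in $\coh^1(F,E_N)$ is
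\begin{equation}\label{e:cokv}
\cK/(\cK\cap\cG)=A(F)/\mathsf V^NA^{(p^N)}(F),
\end{equation}
which is finite because $\mathsf V^N$ is \'etale. A class in $\coh^1(F,C_N)$ maps into $\cK$ if and only if it is orthogonal to the group \eqref{e:cokv}.

\begin{lemma}\label{l:local}
\begin{enumerate}
\item[(a)] Suppose $A$ has good ordinary reduction $\bar A$. Then the kernel of $\coh^1(F,C_N)\to\cG$ is cyclic of order $|\bar A(\F)[p^N]|$. This number is also the index of $\cK\cap\cG$ in $\cK$ and in $\cG$.
\item[(b)] For $N=1$, every sufficiently small $f\in\coh^1(F,A_p)$ lies in $\cK$.
\item[(c)] If $N=1$, the reduction is good ordinary and $\kappa$ is regular, then every integral $f\in\coh^1(F,A_p)$ lies in $\cK$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{e:notors} the kernel is $E_N(F)$. It has the stated order because $E_N$ extends to an \'etale group scheme over the integers. The isogeny $\mathsf V^N$ is bijective on formal groups, so \eqref{e:cokv} can be computed over $\F$, and it has the same order. The group $\cG/(\cK\cap\cG)$ is dual to $(\cK+\cG)/\cG$.

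(b) We have $f=\wp(a)$ with $a=-(f+f^p+\cdots)$ small. By \eqref{e:schmid}, $a$ is orthogonal to the finite group \eqref{e:cokv}.

(c) Over a finite unramified extension $F'$ splitting $E$, we have $f=\wp(a)$ with $a$ integral. Then $a\kappa=du/u$ for a unit $u$. So the class extends over the integers of $F'$, and it dies in $\coh^1(F',A)$ by Lang's theorem. Finally, $\coh^1(F'/F,A)=0$ \cite[I.3.8]{Mil}.
\end{proof}

\section{Global fields}

\subsection{Extended Selmer groups}\label{su:ext}
By \eqref{e:notors}, $E(K)$ embeds in $\Sel(C/K)$. So (iii) gives $\alpha\ne1$. A good ordinary place $v$ is anomalous exactly when $E(K_v)\ne0$, so infinitely many are not anomalous.

From now until the end of \S\ref{su:real}, we fix a finite set $\Sigma$ of good ordinary places and a place $v_0\in\Sigma$, such that:
\begin{enumerate}
\item[($\Sigma$1)] no place of $\Sigma$ other than $v_0$ is anomalous, and at least one place of $\Sigma$ is not anomalous;
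\item[($\Sigma$2)] $\Sel^\Sigma(C/K)=0$, where $\Sel^\Sigma$ means that no condition is imposed above $\Sigma$.
\end{enumerate}
At a non-anomalous place the group \eqref{e:cokv} vanishes, so the local condition on $\coh^1(K_v,C)$ is empty. Hence the sets in Theorem \ref{t:real} satisfy both conditions, for any choice of $v_0$.

Let $K_\Sigma/K$ be the maximal pro-$p$ extension unramified outside $\Sigma$. Let $\Pi$ be its Galois group and $I\subset\Pi$ an inertia group at $v_0$. By Artin--Schreier theory on the affine curve obtained by removing $\Sigma$, the group $\coh^1(\Pi,\F_p)$ is countable and $\coh^2(\Pi,\F_p)=0$. So $\Pi$ is a countably based free pro-$p$ group. By Riemann--Roch,
\begin{equation}\label{e:inf}
\Hom(\Pi,\F_p)\longrightarrow\Hom(I,\F_p)\quad\text{has infinite image.}
\end{equation}
Call a homomorphism $\varphi:\Pi\to G$ \emph{admissible} if $\varphi(I)=G$.

For a finite extension $F/K$ in $K_\Sigma$, put
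$$Y_N(F):=\ker\Big(\coh^1(F,A_{p^N})\to\prod_{w\nmid\Sigma}\coh^1(F_w,A)\Big),\qquad
\cH_N(F):=\bigoplus_{w\mid\Sigma}\coh^1(F_w,A_{p^N}).$$
Define the extended Selmer group
$$S_N(F):=Y_N(F)\times_{\cH_N(F)}\bigoplus_{w\mid\Sigma}\coh^1(F_w,C_N).$$
For $L\subset K_\Sigma$, let $\tilde X_L$ be the dual of the direct limit of the $S_N(F)$ over all $N$ and all $F\subset L$. Since $\alpha$ has order prime to $p$, the places of $F$ above a non-anomalous place are not anomalous.

\begin{lemma}\label{l:control}
\begin{enumerate}
\item[(a)] If $F/F'$ is Galois and $N'\le N$, then $Y_{N'}(F')$ is the group of $\Gal(F/F')$-invariants of $Y_N(F)[p^{N'}]$. The same holds for the groups $S_N$. Also $\Sel^\Sigma(C/F)=0$.
\item[(b)] $Y_N(F)$ embeds in $\cH_N(F)$ as a discrete subgroup equal to its own annihilator. The group $S_N(F)$ is finite.
\item[(c)] If $F/K$ is Galois with group $G$, then $Y_N(F)$ is free over $(\Z/p^N)[G]$.
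\item[(d)] If $v_0$ is not anomalous, then $\tilde X_L=X_L$. In general, let $t$ be the order of $\bar A(\F_{v_0})[p^\infty]$. Then $\tilde X_K$ has a cyclic quotient of order $t$, and $|\tilde X_K|\le t^2|X_K|$. If $L/K$ is totally ramified at $v_0$, then $\tilde X_L$ and $X_L$ are connected by homomorphisms with finite kernels and cokernels.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The groups $A_{p^N}$ and $C_N$ have no non-zero separable points. So the corresponding assertion holds for their local and global $\coh^1$. For $w\nmid\Sigma$, restriction $\coh^1(F'_w,A)\to\coh^1(F_w,A)$ is injective by \cite[I.3.8]{Mil}, because Tamagawa numbers prime to $p$ remain so in unramified $p$-extensions. This proves the first two assertions. The same argument shows that, for $F/K$ Galois, the invariants of the $p$-group $\Gal(F/K)$ on $\Sel^\Sigma(C/F)$ are $\Sel^\Sigma(C/K)=0$. The last assertion follows.

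(b) A torsor under $A_{p^N}$ with an $F_w$-point has a point over $F^s$, and so is trivial by \eqref{e:notors}. This gives the embedding. By Poitou--Tate duality (\cite{Ces}, see also \cite[\S4]{PR}), the image of $\coh^1(F,A_{p^N})$ in the restricted product of all the local groups is discrete and is its own annihilator. The product of the groups $\cK$ over $w\nmid\Sigma$ is compact, and is its own annihilator in the restricted product over these places. The assertion on $Y_N(F)$ follows. Each $\coh^1(F_w,C_N)$ is compact and maps to $\cH_N(F)$ with finite kernel, so $S_N(F)$ is finite.

(c) The socle of $(\Z/p^N)[G]$ is generated by $\nu:=p^{N-1}\sum_{\tau\in G}\tau$. By (a), the socle of $Y_N(F)$ is $Y_1(K)$. It is enough to prove $\nu Y_N(F)=Y_1(K)$, since $Y_N(F)$ then has a free, hence injective, submodule containing its socle. By the adjointness of restriction and corestriction, $h\in\cH_1(K)$ annihilates $\nu Y_N(F)$ if and only if its image in $\cH_N(F)$ annihilates $Y_N(F)$. By (a) and (b), this means $h\in Y_1(K)$. So the discrete subgroups $\nu Y_N(F)$ and $Y_1(K)$ of $\cH_1(K)$ have the same annihilator, and they are equal.

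(d) The group $S_N(F)$ maps onto the subgroup of $Y_N(F)$ cut out by the conditions $\cG$ above $\Sigma$, while $\Sel_{p^N}(A/F)$ is cut out by the conditions $\cK$. Apply Lemma \ref{l:local}(a). Only the places above $v_0$ contribute. If $F/K$ is totally ramified at $v_0$, the kernel and the two indices are at most $t$. Pass to the limit.
\end{proof}

\subsection{The universal matrix}\label{su:matrix}
Put $n:=\dim S_1(K)$.

\begin{proposition}\label{p:matrix}
There is $M\in\Skew_n(\Lambda_\Pi)$ such that $\tilde X_L\simeq\coker\varphi(M)$ for every quotient $\varphi:\Pi\to\Gal(L/K)$.
\end{proposition}
\begin{proof}
Let $F/K$ be finite Galois in $K_\Sigma$ with group $G$, and put $R:=(\Z/p^N)[G]$. We shall find a matrix in $\Skew_n(R)$ with cokernel $S_N(F)^\vee$. By Lemma \ref{l:control}(a), the finite sets of such matrices form an inverse system, and we take $M$ in its limit. A second inverse limit, over finite sets of isomorphisms, then proves the proposition. By \eqref{e:inf}, we may assume that the image of $\Hom(G,\F_p)$ in $\Hom(I,\F_p)$ has dimension at least $2$.

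\emph{Step 1. The local data.} Consider the following functors of a finite $R$-module $Q$:
$$\cH(Q):=\bigoplus_{v\in\Sigma}\coh^1(K_v,A_{p^N}\otimes Q),\qquad
\cP(Q):=\bigoplus_{v\in\Sigma}E_N(K_v^s)\otimes Q,$$
and $\cZ(Q)$, the sum over $v\in\Sigma$ of the groups of continuous $1$-cocycles of $\Gal(K_v^s/K_v)$ in $E_N(K_v^s)\otimes Q$. All three are exact. For $\cH$, use \eqref{e:notors} and local duality. For $\cZ$, use that $\Gal(K_v^s/K_v)$ has $p$-cohomological dimension $1$. An exact functor is given by tensoring with its value at $R$, and this value is a free module.

For a functor $\mathcal T$ put $\mathcal T'(Q):=\mathcal T(Q^\vee)^\vee$, and denote dual maps by a prime as well. Local duality gives $\cH'=\cH$. Let $d:\cP\to\cZ$ be the coboundary and put $\cW:=\cZ'$. The kernel of $d':\cW\to\cP'$ is open, and by local duality
$$\ker d'=\bigoplus_{v\in\Sigma}\coh^1(K_v,C_N\otimes Q).$$
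Since $\cH(R)$ is injective, the natural map $\ker d'\to\cH$ extends to $\cW$ when $Q=R$. This defines a map of functors $i:\cW\to\cH$. It restricts to the natural map on $\ker d'$ for every $Q$, because $Q$ embeds in a free module. In particular it is continuous. Its dual $i':\cH\to\cZ$ lifts the natural map $\cH\to\coker d$.

The self-dual map $\Theta:=i'i$ sends $\ker d'$ into $\image d$ for every $Q$. We claim that
\begin{equation}\label{e:htpy}
i'i=db+b'd'
\end{equation}
for a continuous $b:\cW\to\cP$. Since $\cW(R)$ is compact and $\cZ(R)$ is discrete, $\Theta$ and $d$ take values in a free summand of $\cZ$ of finite rank, say $m$. Then $\Theta$ and $d'$ factor through the dual of this summand. So we may regard all three maps as finite matrices over $R$, acting on columns with entries in $Q$.

Take for $Q$ the quotient of the row module $R^m$ by the rows of $d'$. The column of standard generators lies in $\ker d'$, so $\Theta$ sends it into $\image d$. This says that $\Theta=db_1+b_2d'$ for some matrices $b_1,b_2$. Now $b:=(b_1+b_2')/2$ satisfies \eqref{e:htpy}.

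\emph{Step 2. An exact sequence.} Give $\hat\cH:=\cH\oplus\cP\oplus\cP'$ the symmetric pairing
$$\langle(h,x,\lambda),(h_1,x_1,\lambda_1)\rangle:=\langle h,h_1\rangle-\lambda(x_1)-\lambda_1(x).$$
Put $\iota:=(i,b,d')$, so that $\iota'(h,x,\lambda)=i'h-dx-b'\lambda$. By \eqref{e:htpy},
\begin{equation}\label{e:lag}
0\longrightarrow\cW\overset{\iota}{\longrightarrow}\hat\cH\overset{\iota'}{\longrightarrow}\cZ\longrightarrow0
\end{equation}
is a complex. We show that it is exact. It suffices to take $Q=\F_p$.

The spaces $W_0:=\ker i\cap\ker d'$ and $\ker d$ are both isomorphic to $E(K_{v_0})$, and $b(W_0)\subset\ker d$ by \eqref{e:htpy}. We first show $b(W_0)=\ker d$. If not, then $v_0$ is anomalous and $b(w_0)=0$ for a generator $w_0$ of $W_0$.

For $\psi\in\Hom(G,\F_p)$, let $Q_\psi$ be the corresponding extension of $\F_p$ by $\F_p$, and let $\epsilon:\F_p\to Q_\psi$ be the inclusion. The obstruction to lifting $w_0$ to $\ker d'$ over $Q_\psi$ is linear in $\psi$, and it lies in the line $\coh^2(K_{v_0},C)$. So a lift $w$ exists for some $\psi$ that is non-zero at $v_0$. Write $iw=\epsilon h$ and $bw=\epsilon x$. By \eqref{e:htpy}, $i'h=dx$, so $h=iw_1$ with $d'w_1=0$. Then $w-\epsilon w_1$ lifts $w_0$ and lies in $\ker i\cap\ker d'$. Hence $\coh^0(K_{v_0},E\otimes Q_\psi)\to E(K_{v_0})$ is surjective. This is impossible, as $\psi$ is non-zero at $v_0$.

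It follows that $\iota$ is injective, and dually $\iota'$ is surjective. Let $(h,x,\lambda)\in\ker\iota'$. It is orthogonal to $\iota(W_0)$, so $\lambda$ kills $\ker d$, that is, $\lambda\in\image d'$. Modulo $\image\iota$ we may assume $\lambda=0$. Then $i'h=dx$, so $h\in i(\ker d')$, and we may assume $h=0$ as well. Now $x\in\ker d=b(W_0)$. Thus \eqref{e:lag} is exact.

\emph{Step 3. The matrix.} Evaluate the functors at $Q=R$, and regard $\cW$ as a submodule of $\hat\cH$. By Shapiro's lemma, $\cH=\cH_N(F)$. The $G$-invariant symmetric pairing on $\hat\cH$ corresponds to an $R$-valued Hermitian form $[\ ,\ ]$. By Lemma \ref{l:control}, the submodule $\hat Y:=Y_N(F)\oplus\cP\oplus0$ is free and isotropic. The kernel of $\iota':\hat Y\to\cZ$ is $\hat Y\cap\cW=S_N(F)$.

Modulo the maximal ideal of $R$ we obtain the same objects for $(K,1)$ in place of $(F,N)$. There $\hat Y$ is its own annihilator. So the residual kernel of $\hat Y\to\cZ$ is $S_1(K)$, and the pairing identifies the residual cokernel with $S_1(K)^\vee$.

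Choose $h_1,\dots,h_n\in\hat\cH$ whose images form a basis of the residual cokernel, and put $u(y):=([h_k,y])_k\in R^n$. The map $u$ is surjective on $\cW$ by Nakayama's lemma. Adding to $h_l$ an element $w_l\in\cW$ with $u(w_l)=-u(h_l)/2$, we arrange that all $[h_k,h_l]=0$.

The map $\hat Y\to\cZ/\bigoplus\iota'(h_k)R$ is a surjection of free modules. Its kernel $Y^\flat$ is therefore free, with reduction $S_1(K)$. Hence $u:Y^\flat\to R^n$ is an isomorphism. Each $y\in Y^\flat$ is uniquely $w+\sum h_ka_k(y)$ with $w\in\cW$ and $a(y)\in R^n$. For $y,y_1\in Y^\flat$,
$$0=[y,y_1]=a(y)^*u(y_1)+u(y)^*a(y_1).$$
So the matrix $a\circ u^{-1}$ is skew-Hermitian. Its kernel is isomorphic to $S_N(F)$, and hence its cokernel is isomorphic to $S_N(F)^\vee$.
\end{proof}

\subsection{Heights modulo $p$}
Let $F\subset K_\Sigma$ be finite over $K$ and totally ramified at $v_0$. Let $\mathcal O$ be its ring of functions regular outside $\Sigma$. For $g\in\mathcal O$, let $F_g:=F[z]/(z^p-z-g)$, with the automorphism $\rho:z\mapsto z+1$. If $F_g$ is not a field, its Selmer groups are the products over its factors.

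By Lemma \ref{l:diff}, an element of $S_1(F)$ is a tuple $x=(f,(a_w)_{w\mid\Sigma})$ with $f\in Y_1(F)$, $a_w\in\cV(F_w)$ and $\wp(a_w)=f$. For a second element $y=(f',(b_w))$, define
$$h_g(x,y):=\sum_{w\mid\Sigma}\Tr\Res_w(g\,a_wb_w\kappa).$$

\begin{proposition}\label{p:height}
There is a non-zero ideal $\mathfrak a\subset\mathcal O$ with the following properties.
\begin{enumerate}
\item[(a)] If $g\in\mathfrak a$ and $S_1(F)\subset(\rho-1)S_1(F_g)$, then $h_g=0$.
\item[(b)] Every symmetric bilinear form on $S_1(F)$ equals $h_g$ for some $g\in\mathfrak a$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $f$ be the first component of an element of the finite group $S_1(F)$. Since $z^pf\kappa$ is exact, $z^pf\in\coh^1(F_g,A_p)$. By Lemma \ref{l:local}(c), this class satisfies the local condition $\cK$ outside $\Sigma$ and a finite set of places independent of $g$.

Let $\mathfrak a$ be a sufficiently high power of the product of these finitely many places. For $g\in\mathfrak a$, each of them splits in $F_g$. At the places above it we have $z=z_0+k$, with $z_0$ small and $k\in\F_p$. So $z^pf=z_0^pf+kf$ lies in $\cK$ by Lemma \ref{l:local}(b). Thus $z^pf\in Y_1(F_g)$ for all $g\in\mathfrak a$.

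(a) Let $x=(f,(a_w))$ be the image under $\rho-1$ of $(\tilde f,(\tilde a_w))$. Then $f_1:=\tilde f-z^pf$ and $u_w:=\tilde a_w-za_w$ are fixed by $\rho$. So $f_1\in Y_1(F)$ and $u_w\in\cV(F_w)$. Since $\wp(za_w)=z^pf+ga_w$, we get
$$f_1=ga_w+\wp(u_w).$$
By \eqref{e:schmid}, $h_g(x,y)=\pm\sum_{w\mid\Sigma}\langle f_1,f'\rangle_w$. This vanishes because $Y_1(F)$ is isotropic.

(b) Suppose the assertion fails. Then a non-zero symmetric tensor is killed by all $h_g$, $g\in\mathfrak a$. Diagonalize it as $\sum_{k=1}^mc_k\,x_k\otimes x_k$, with $c_k\in\F_p^\times$ and linearly independent $x_k=(f_k,(a_{k,w}))$. The family of local differentials $\sum_kc_ka_{k,w}^2\kappa$, $w\mid\Sigma$, is orthogonal to $\mathfrak a$ under the residue pairing. By Serre duality there is a differential $\eta$ of $F$ such that
\begin{equation}\label{e:eta}
\sum_kc_ka_{k,w}^2\,\kappa=\eta\qquad\text{for every }w\mid\Sigma.
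\end{equation}

Fix embeddings $F^s\subset F_w^s$. As $\wp(a_{k,w})=f_k$, each vector $(a_{k,w})_k$ belongs to
$$\{a\in(F^s)^m\mid\wp(a_k)=f_k\text{ for all }k\},$$
which is an affine space under $\F_p^m$. Let $O$ be the union of the $\star$-orbits of these vectors under $\Gal(F^s/F)$. By \eqref{e:eta}, $\sum c_ka_k^2\kappa=\eta$ for every $a\in O$.

The set $O$ lies in no affine hyperplane. Indeed, suppose $\sum\lambda_ka_k$ is constant on $O$, where $\lambda_k\in\F_p$. Its value is $\star$-invariant, so it defines a class in $\coh^1(F,C)$. This class maps to $\sum\lambda_kf_k\in Y_1(F)$. It therefore lies in $\Sel^\Sigma(C/F)$, which is zero. So $\sum\lambda_kx_k=0$, and all $\lambda_k$ vanish.

Fix $a\in O$. The vectors $t\in\F_p^m$ with $a+t\in O$ span $\F_p^m$, and each satisfies
$$2\sum_kc_kt_ka_k+\sum_kc_kt_k^2=0.$$
Hence all $a_k$ lie in $\F_p$, and all $f_k$ vanish. So the $x_k$ belong to $\bigoplus_{w\mid\Sigma}E(F_w)$. Only the unique place above $v_0$ can contribute to this sum. Therefore $m=1$, and \eqref{e:eta} at that place gives $\eta\ne0$. But \eqref{e:eta} at a non-anomalous place gives $\eta=0$. Such a place exists by ($\Sigma$1), so we have a contradiction.
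\end{proof}

\subsection{The derivative of the matrix}\label{su:der}
Regard a matrix $M$ over $\Lambda_\Pi$ as a matrix-valued measure on $\Pi$. For a homomorphism $\varphi:\Pi\to G$ with $G$ finite, define the linear map
$$\partial_\varphi M:\Hom(\Pi,\F_p)\longrightarrow\Mat_n(\F_p[G]),\qquad
\psi\longmapsto\int_\Pi\psi(\tau)\varphi(\tau)\,dM(\tau).$$
It obeys the Leibniz rule, and $\partial_\varphi(M^*)=-(\partial_\varphi M)^*$. So its values are Hermitian when $M$ is skew-Hermitian.

\begin{lemma}\label{l:transfer}
Let $M$ be as in Proposition \ref{p:matrix}, let $\varphi:\Pi\to G$ be admissible with $G$ finite, and put $\bar M:=\varphi(M)\bmod p$. Then
$$\Herm_n(\F_p[G])=\image\partial_\varphi M+\{\bar MB+(\bar MB)^*\mid B\in\Mat_n(\F_p[G])\}.$$
\end{lemma}
\begin{proof}
Let $\Pi_F:=\ker\varphi$, with fixed field $F$. A choice of coset representatives makes $\Lambda_\Pi^n$ a free right $\Lambda_{\Pi_F}$-module. On it, $M$ acts by a skew-Hermitian matrix $M_F$ of size $n|G|$. The reduction of $M_F$ is the operator $\bar M$ on $V:=\F_p[G]^n$. Its kernel $S$ is isomorphic to $S_1(F)$, and its image is $S^\perp$ for the standard symmetric form on $V$. For $\psi\in\Hom(\Pi_F,\F_p)$, the operator $T_\psi:=\int\psi\,dM_F$ on $V$ is symmetric.

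Let $\psi$ be the character of $F_g/F$, where $g\in\mathfrak a$, and suppose $T_\psi S\subset S^\perp$. We claim that $h_g=0$. By Proposition \ref{p:height}(a), it is enough to show $S_1(F)\subset(\rho-1)S_1(F_g)$. This is clear if $\psi=0$. Otherwise put $\epsilon:=\rho-1$. Apply Proposition \ref{p:matrix} to a Galois closure of $F_g/K$ and use Lemma \ref{l:control}(a). This identifies $S_1(F_g)$ with the kernel of
$$\bar M+\epsilon T_\psi+\cdots\quad\text{on}\quad V[\epsilon]/(\epsilon^p),$$
and $S_1(F)$ with $\epsilon^{p-1}S$. For $x\in S$, choose $x_1$ with $T_\psi x+\bar Mx_1=0$. Then $\epsilon^{p-2}x+\epsilon^{p-1}x_1$ lies in the kernel, and $\epsilon$ sends it to $\epsilon^{p-1}x$. The claim follows.

So the kernel of the linear map $g\mapsto T_\psi|_{S\times S}$ on $\mathfrak a$ lies in the kernel of $g\mapsto h_g$. By Proposition \ref{p:height}(b) and a dimension count, the $T_\psi$ give all symmetric forms on $S$. Every symmetric operator on $V$ can therefore be written $T_\psi+\bar MB+(\bar MB)^t$, with $B\in\mathrm{End}_{\F_p}(V)$.

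Now sum over the conjugates by the right action of $G$. Since $V$ is free and $p$ is odd, this operation maps the symmetric operators onto $\Herm_n(\F_p[G])$. It commutes with multiplication by $\bar M$. By the coset formula for the transfer, it sends $T_\psi$ to $\partial_\varphi M(\mathrm{cores}\,\psi)$.
\end{proof}

\begin{lemma}\label{l:baire}
The matrix $M$ can be chosen so that $\image\partial_\varphi M=\Herm_n(\F_p[G])$ for every admissible $\varphi:\Pi\to G$ with $G$ finite.
\end{lemma}
\begin{proof}
We may replace $M$ by $U^*MU$ for any $U$ in the compact group $\GL_n(\Lambda_\Pi)$. There are countably many $\varphi$. By Baire's theorem it suffices to show, for a single $\varphi$, that the set of suitable $U$ is open and dense. It is open because surjectivity is witnessed by finitely many $\psi$. Lemma \ref{l:transfer} applies to every $U^*MU$, so for density we need only find a suitable $U$ near $1$.

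Choose a finite subgroup $\Psi\subset\Hom(\Pi,\F_p)$ mapping onto $\image\partial_\varphi M$. Let $\Pi'$ be an arbitrarily small open normal subgroup on which $\varphi$ and $\Psi$ are trivial. The kernel of $\partial_\varphi M$ has finite index, so its image in $\Hom(\Pi',\F_p)$ is infinite. Hence we can find $\psi_k$ in this kernel and $\tau_l\in\Pi'$ with $\psi_k(\tau_l)=\delta_{kl}$, for $1\le k,l\le n^2|G|$. Let $B_l\in\Mat_n(\Lambda_\Pi)$ lift a basis $\bar B_l$ of $\Mat_n(\F_p[G])$, and put
$$U:=1+\sum_l(\tau_l-1)B_l.$$
Then $\partial_\varphi(U^*MU)$ agrees with $\partial_\varphi M$ on $\Psi$, and it sends $\psi_k$ to $\bar M\bar B_k+(\bar M\bar B_k)^*$. It is surjective by Lemma \ref{l:transfer}.
\end{proof}

We fix such an $M$.

\subsection{Equidistribution}\label{su:equi}

\begin{proposition}\label{p:equi}
Let $D$ be a central subgroup of a finite $p$-group $G$, and let $J$ be the kernel of $\Z_p[G]\to\Z_p[G/D]$. Let $\varphi:\Pi\to G$ be admissible modulo $D$. Let $\Psi$ run through an increasing sequence of finite subgroups with union $\Hom(\Pi,D)$, and choose $\psi\in\Psi$ uniformly. Then the probability that $\varphi\psi$ is admissible tends to $1$, and $(\varphi\psi)(M)$ becomes equidistributed in $\varphi(M)+\Skew_n(J)$.
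\end{proposition}
\begin{proof}
Let $D'$ be a finite abelian $p$-group and $I'$ an open subgroup of $I$. For each non-zero $\chi:D'\to\F_p$, the homomorphisms $\psi:\Pi\to D'$ with $\chi\psi(I')=0$ form a subgroup of infinite index. This follows from \eqref{e:inf} and the freeness of $\Pi$. So along any increasing exhaustion by finite subgroups,
\begin{equation}\label{e:onto}
\text{the probability that }\psi(I')=D'\text{ tends to }1.
\end{equation}
Taking $D'=D$ and $I'=I\cap\ker\varphi$ proves the first assertion. After a fixed twist we may assume that $\varphi$ is admissible.

Let $e$ be a non-trivial continuous character of $\Skew_n(J)$. We must show that the mean $m(\Psi)$ of $e\big((\varphi\psi)(M)-\varphi(M)\big)$ tends to $0$. Choose $k\ge1$ such that $e$ is trivial on $\Skew_n(J^{k+1})$ but not on $\Skew_n(J^k)$. Modulo $J^{k+1}$, the $k$-fold difference of $\psi\mapsto(\varphi\psi)(M)$ in the directions $\psi_1,\dots,\psi_k$ is
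$$T(\psi_1,\dots,\psi_k):=\int\varphi(\tau)\prod_{l=1}^k(\psi_l(\tau)-1)\,dM(\tau)\in\Skew_n(J^k/J^{k+1}).$$
It does not depend on $\psi$, and it is additive in each $\psi_l$. Let $\beta(\Psi_1,\dots,\Psi_k)$ be the mean of $e\circ T$ over a product of finite subgroups. Applying the Cauchy--Schwarz inequality $k$ times gives
$$|m(\Psi)|^{2^k}\le\beta(\Psi,\dots,\Psi).$$
For each $l$, the number $\beta$ is the probability, over the other variables, that $e\circ T$ is trivial on $\Psi_l$. So $\beta$ does not increase when any $\Psi_l$ is enlarged. This is the monotonicity of analytic rank; compare \cite{Lo}.

Suppose that $\Phi:=(\varphi,\psi_1,\dots,\psi_{k-1})$, with values in $G':=G\times D^{k-1}$, is admissible. We claim that $T$ is then surjective as a function of $\psi_k$. Consider
$$\Hom(\Pi,D')\longrightarrow\Herm_n(\Z_p[G'])\otimes D',\qquad\psi\longmapsto\int\Phi(\tau)\otimes\psi(\tau)\,dM(\tau).$$
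Both sides are exact functors of the finite abelian $p$-group $D'$. The map is surjective for $D'=\F_p$ by Lemma \ref{l:baire}, hence also for $D'=D$. Next, the map
$$\Z_p[G']\otimes D\longrightarrow J^k/J^{k+1},\qquad(\tau,\delta_1,\dots,\delta_{k-1})\otimes\delta_k\longmapsto\tau\prod_{l=1}^k(\delta_l-1)$$
is surjective, and it carries $*\otimes1$ to $-*$. As $p$ is odd, it maps $\Herm_n(\Z_p[G'])\otimes D$ onto $\Skew_n(J^k/J^{k+1})$. The composite of the two maps is $T$, which proves the claim.

Let $\theta>0$. By \eqref{e:onto} there is a finite subgroup $\Psi'$ such that $\Phi$ is admissible for all but a proportion $\theta$ of the tuples in $(\Psi')^{k-1}$. By the claim there is a finite subgroup $\Psi''$ on which $e\circ T$ is non-trivial for each of the admissible tuples. Once $\Psi$ contains $\Psi'$ and $\Psi''$, we have
$$\beta(\Psi,\dots,\Psi)\le\beta(\Psi',\dots,\Psi',\Psi'')\le\theta.$$
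Hence $m(\Psi)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:law}]
Take $D=G$ and $\varphi$ trivial. Let $\Psi$ consist of the homomorphisms of conductor at most $B\sum_{v\in\Sigma}v$; it is finite by class field theory. The surjective ones have limiting proportion $1$. For these, $X_F\simeq\coker\psi(M)$ by Lemma \ref{l:control}(d) and Proposition \ref{p:matrix}. Proposition \ref{p:equi} now gives the theorem for $H_0=\varepsilon(M)$. Any other choice of $H_0$ is congruent to this one, by the normal form of alternating matrices over $\Z_p$.
\end{proof}

\subsection{The realization of modules}\label{su:real}

\begin{proposition}\label{p:real}
Let $G$ be a countably based pro-$p$ group and $H$ a skew-Hermitian matrix over $\Lambda_G$. Suppose $\coker H$ has stable rank and $\coker\varepsilon(H)\simeq\tilde X_K$. Then there is a $G$-extension $L\subset K_\Sigma$, totally ramified at $v_0$, with $\tilde X_L\simeq\coker H$.
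\end{proposition}
\begin{proof}
The ring $\Lambda_G$ is local. After a congruence we can split off an invertible block of $H$, and so assume that its entries lie in the maximal ideal. Then $H$ has size $n$. The alternating matrices $\varepsilon(H)$ and $\varepsilon(M)$ have isomorphic cokernels, so they are congruent.

Write $G=\varprojlim G_k$, where $G_0=1$ and each $G_{k+1}\to G_k$ is surjective with central kernel of order $p$. If $G$ is finite, the chain stops. Let $H_k$ be the image of $H$ over $\Z_p[G_k]$. We construct compatible admissible $\varphi_k:\Pi\to G_k$ and compatible $U_k\in\GL_n(\Z_p[G_k])$ with
$$\varphi_k(M)=U_k^*H_kU_k.$$
The case $k=0$ has been done. In the limit $\varphi(M)=U^*HU$, and Proposition \ref{p:matrix} finishes the proof.

Suppose $\varphi_k$ and $U_k$ are given. Let $D$ be the kernel of $G_{k+1}\to G_k$, and let $J\subset\Z_p[G_{k+1}]$ be as in Proposition \ref{p:equi}. Lift $U_k$ to $\tilde U$ and put $\tilde H:=\tilde U^*H_{k+1}\tilde U$.

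The algebra $J_\Q:=J\otimes\Q$ is a product of simple factors of $\Q_p[G_{k+1}]$, none of which belongs to the trivial representation. Since $\coker H$ has stable rank, $\tilde H$ is invertible over $J_\Q$. Consider the polynomial map
$$\Mat_n(J_\Q)\longrightarrow\Skew_n(J_\Q),\qquad B\longmapsto(1+B)^*\tilde H(1+B)-\tilde H.$$
Its derivative at $0$ is $B\mapsto B^*\tilde H+\tilde HB$. This is surjective, as it sends $\frac12\tilde H^{-1}T$ to $T$ for every skew-Hermitian $T$. By the $p$-adic implicit function theorem, the matrices $(1+B)^*\tilde H(1+B)$ with $B\in\Mat_n(J)$ contain a neighbourhood of $\tilde H$ in $\tilde H+\Skew_n(J)$.

Since $\Pi$ is free, $\varphi_k$ lifts to $G_{k+1}$. Every lift sends $M$ into $\tilde H+\Skew_n(J)$. By Proposition \ref{p:equi}, some admissible lift $\varphi_{k+1}$ sends $M$ into the neighbourhood just found. With the corresponding $B$, put $U_{k+1}:=\tilde U(1+B)$.
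\end{proof}

\begin{proof}[Proof of Theorem \ref{t:real}]
Here $\tilde X_L=X_L$ for all $L\subset K_\Sigma$, by Lemma \ref{l:control}(d). Proposition \ref{p:matrix} gives (a)$\Rightarrow$(b). Proposition \ref{p:real} gives the converse and the last assertion.
\end{proof}

\subsection{The $\mu$-invariants}\label{su:last}

\begin{proof}[Proof of Theorem \ref{t:zp}]
(a) Take $\Sigma=\{v\}$. Then $n=1$ and $\varepsilon(M)=0$, so $X_K\simeq\Z_p$. Apply Theorem \ref{t:real} to the matrix $(f)$.

(b) Fix $m\ge\max\{1,\ord_pf(0)\}$. We first choose $\Sigma$. Since $\Sel(C/K)=0$, the sequence $0\to E\to A^{(p)}_p\to C\to0$ shows that a non-zero element of $\Sel_p(A^{(p)}/K)$ comes from a class $c\in\coh^1(K,E)$. At every place, $c$ lies in the group \eqref{e:cokv}.

The extension $K(E_{m+1})/K$ is abelian and $\alpha\ne1$, so its Galois group has no cohomology with coefficients in $E$. Hence $c$ restricts to a non-zero homomorphism over $K(E_{m+1})$. By Chebotarev's theorem, there is a good ordinary place $v_0$ at which $c$ is non-zero and whose Frobenius acts on $E_{m+1}$ as any prescribed element of the Galois image congruent to $1$ modulo $p^m$. In particular $p^m$ divides $|\bar A(\F_{v_0})|$.

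Let $v_1$ be a non-anomalous good ordinary place, and put $\Sigma:=\{v_0,v_1\}$. A class $\xi\in\Sel^\Sigma(C/K)$ is orthogonal to $c$ at every place other than $v_0$. By reciprocity it is so at $v_0$ too. There $c$ generates \eqref{e:cokv}, by Lemma \ref{l:local}(a). So $\xi\in\Sel(C/K)=0$, and $\Sigma$ satisfies ($\Sigma$1) and ($\Sigma$2).

The matrix $\varepsilon(M)$ is congruent to a direct sum of blocks $(0)$ and $\left(\begin{smallmatrix}0&p^a\\-p^a&0\end{smallmatrix}\right)$ with $a\ge1$. By Lemma \ref{l:control}(d), there is a block $(0)$ or a block with $a\ge m$. Replace one such block by
$$(sff^*)\qquad\text{or}\qquad\begin{pmatrix}0&b\\-b^*&0\end{pmatrix},\quad b:=\frac{p^af}{f(0)},$$
respectively. Add $s$ times the identity to each of the other blocks. Their determinants become $s$ or $s^2+p^{2a}$. These vanish at no non-trivial character of finite order, because there $s$ has valuation at most $1/(p-1)<1$.

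Proposition \ref{p:real} applies to the resulting matrix. By Lemma \ref{l:control}(d), $X_L$ is torsion and $f$ divides its characteristic ideal. For $f=p^k$, the module $X_L$ has an elementary $\mu$-invariant divisible by $p^k$. An isogeny and its dual induce maps of dual Selmer groups whose composites are multiplication by the degree. So the $\mu$-invariant of any fixed isogenous curve also tends to infinity with $k$.

(c) Multiplying $f$ by a unit of $\Z_p$, we may assume $f(0)=p^{2m}$. If $m=0$, apply Theorem \ref{t:real} to $Z=0$. Otherwise choose $\Sigma$ as in (b) for this $m$, with Frobenius $1+p^m$ at $v_0$. Then $t=p^m$ in Lemma \ref{l:control}(d). So $\tilde X_K$ has order at most $p^{2m}$ and has a cyclic quotient of order $p^m$. Being the cokernel of an alternating matrix, it is $(\Z/p^m)^2$. Write $f=p^{2m}+s^2f_1$, so that $f_1^*=f_1$. Apply Proposition \ref{p:real} and Lemma \ref{l:control}(d) to
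$$\begin{pmatrix}sf_1&p^m\\-p^m&s\end{pmatrix},$$
whose determinant is $f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:hyp}]
Put $k:=K(E)$ and $\delta:=\deg\Delta/12$. At a supersingular place $v$, let $t_1$ be the formal parameter of a non-zero point of $E$, and put $n_v:=(p-1)\ord_vt_1$. We use the following results of \cite{Tan} (Lemmas 2.2.2, 2.3.3 and 3.1.5, and the proof of Proposition 3.2.5). First, $\sum_vn_v\deg v=(p-1)\delta$. Second, let $w$ be a good place of $k$. A class in $\coh^1(k_w,C)=k_w^\times/(k_w^\times)^p$ that dies in $\coh^1(k_w,A)$ is represented by a unit. If $w$ is supersingular, this unit can be taken congruent to $1$ modulo $t_1^p$.

A non-zero element of $\Sel(C/K)$ gives a non-zero logarithmic differential $\xi$ of $k$ with $\sigma(\xi)=\alpha(\sigma)\xi$. So $\xi^{\otimes(p-1)}$ is defined over $K$. Let $w\mid v$ have ramification index $e$, and put $\ell_w:=\ord_w\xi+1\ge0$. Then
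$$\ord_v\xi^{\otimes(p-1)}=(p-1)(\ell_w/e-1).$$
This is at least $1-p$ at a bad place, and at least $0$ at a good ordinary place.

At a supersingular place, $\ell_w>p\ord_wt_1$. The inertia group acts through $\alpha$ on the leading terms of both $\xi$ and $t_1^p$, so $\ell_w\equiv p\ord_wt_1\pmod e$. Hence $\ell_w\ge p\ord_wt_1+e$, and $\ord_v\xi^{\otimes(p-1)}\ge pn_v$. The bad places have total degree at most $12\delta$. Summing over all places gives $2g_K-2\ge(p-12)\delta$, which proves the first assertion.

By \cite[Proposition 1]{Tan}, $\dim\Sel_p(A^{(p)}/K)$ is at least $(p-1)\delta$ minus the number of bad places. It is therefore at least $(p-13)\delta$, which is positive for $p\ge17$.
\end{proof}

\end{document}
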